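\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PV}{P.V.}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An energy identity for the Branson--Gover extension problem]{An energy identity for the extension problem of the fractional Branson--Gover operators}
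\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frahm, {\O}rsted and Zhang realized the fractional Branson--Gover operators as Dirichlet-to-Neumann maps of a boundary value problem for differential forms. Their solution of this problem uses the representation theory of the conformal group and the asymptotics of a coupled hypergeometric system. We give a short elementary proof of their theorems in the full range of parameters. After a change of unknown on the Fourier side, the energy of the equation is a sum of four squares. Self-adjointness, existence, uniqueness and the isometry property of the Poisson transform all follow from this identity.
\end{abstract}

\maketitle

\section*{Introduction}

The fractional Laplacian is a non-local operator, but Caffarelli--Silvestre~\cite{CS07} showed that it can be recovered from a local equation in one more variable. Their equation has conformal symmetry, which M\"ollers--{\O}rsted--Zhang~\cite{MOZ16} used to solve it in homogeneous Sobolev spaces. For differential forms the conformally invariant substitutes for the powers of the Laplacian are the operators of Branson--Gover~\cite{BG05}, and an extension problem for their fractional versions was found and solved by Frahm--{\O}rsted--Zhang~\cite{FOZ20}.

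For forms the extension equation couples the tangential and the normal components, and this makes it much harder to analyze than the scalar equation. The purpose of this paper is to show that the coupling can be handled by completing a square. We prove the three main theorems of \cite{FOZ20} in this way, without using any result of that paper. We begin with the statements.

\subsection*{The boundary value problem}

Let $n\geq2$ and write $x=(x',x_n)\in\RR^{n-1}\times\RR$. We regard $p$-forms on $\RR^n$ as functions or distributions with values in $\bigwedge^p\CC^n$. Exterior and interior multiplication by $x$ are denoted by $\eps_x$ and $i_x$, and we abbreviate $\eps_j=\eps_{e_j}$, $i_j=i_{e_j}$. For $x\neq0$ let
$$ E_x=|x|^{-2}\eps_xi_x, \qquad R_x=|x|^{-2}(i_x\eps_x-\eps_xi_x)=1-2E_x. $$
Thus $E_x$ is an orthogonal projection and $R_x$ a self-adjoint involution. The operator introduced in \cite{FOZ20} is
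$$ \Delta_{a,p}=x_n^2\Delta+ax_n\partial_{x_n}+2x_n(i_nd'-\eps_n\delta')-(n-2p)\eps_ni_n, $$
where $\Delta=\sum_{j\leq n}\partial_{x_j}^2$, $d'=\sum_{j<n}\eps_j\partial_{x_j}$ and $\delta'=-\sum_{j<n}i_j\partial_{x_j}$.

On $\RR^d$ put $\widehat u(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}u(x)\,dx$. For $|\tau|<\frac d2-p$ the homogeneous Sobolev space $\dot H^{\tau,p}(\RR^d)$ consists of the tempered $p$-forms $u$ with $\widehat u\in L^1_{\rm loc}$ and $|\xi|^\tau\widehat u\in L^2$. It is a Hilbert space for the norm
\begin{equation}\label{eq:Norm}
 \|u\|_{\tau,p}^2=\int_{\RR^d}|\xi|^{2\tau}\Big\langle\Big(\frac d2-p+\tau R_\xi\Big)\widehat u(\xi),\widehat u(\xi)\Big\rangle\,d\xi.
\end{equation}
This is the conformally invariant norm of \cite{FO17,FOZ20}; we need only the formula, not the invariance. The trace $u|_{\RR^{n-1}}$ is the continuous extension of the pullback of Schwartz forms to the hyperplane $x_n=0$ (see \eqref{eq:Trace}).

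\begin{thmalph}[see Section~\ref{sec:BVP}]\label{thm:A}
Let $0\leq p\leq\frac n2$.
\begin{enumerate}
\item If $2-n+2p<a\leq2$, then $\Delta_{a,p}$ is essentially self-adjoint in $\dot H^{\frac{2-a}2,p}(\RR^n)$, and $k(k+a-1)$ is an eigenvalue for every integer $0\leq k<\frac{1-a}2$.
\item If $2-n+2p<a<1$, then for every $f\in\dot H^{\frac{1-a}2,p}(\RR^{n-1})$ there is exactly one $u\in\dot H^{\frac{2-a}2,p}(\RR^n)$ with
\begin{equation}\label{eq:BVP}
 \Delta_{a,p}u=0, \qquad u|_{\RR^{n-1}}=f.
\end{equation}
\end{enumerate}
\end{thmalph}

In (1) the domain may be any space between the Schwartz forms and the maximal domain, for instance the space of smooth vectors used in \cite{FOZ20}. The equation in \eqref{eq:BVP} is meant in the sense of distributions on all of $\RR^n$.

\subsection*{The Poisson transform}

For a $p$-form $f$ on $\RR^{n-1}$ and $x_n\neq0$ let
$$ P_{a,p}f(x)=\int_{\RR^{n-1}}K(x'-z,x_n)f(z)\,dz, \qquad K(x)=c_{a,p}\frac{|x_n|^{1-a}}{|x|^{n-a}}R_x, $$
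with the constant
$$ c_{a,p}=\frac{2\,\Gamma(\frac{n-a+2}2)}{\pi^{\frac{n-1}2}(n-2p-a)\Gamma(\frac{1-a}2)}. $$

\begin{thmalph}[see Sections~\ref{sec:Dirichlet} and \ref{sec:Poisson}]\label{thm:B}
Let $0\leq p\leq\frac n2$, $2-n+2p<a<1$ and $f\in\dot H^{\frac{1-a}2,p}(\RR^{n-1})$, and let $u$ be the solution of \eqref{eq:BVP}.
\begin{enumerate}
\item The integral $P_{a,p}f(x)$ converges absolutely for $x_n\neq0$, and $u=P_{a,p}f$.
\item The map $f\mapsto u$ is a multiple of an isometry:
$$ \|u\|_{\frac{2-a}2,p}^2=\frac{2\sqrt\pi\,(n-2p-a+2)\Gamma(\frac{2-a}2)}{(n-2p-a)\Gamma(\frac{1-a}2)}\,\|f\|_{\frac{1-a}2,p}^2. $$
\end{enumerate}
\end{thmalph}

\subsection*{Fractional Branson--Gover operators}

For $0<s<1$ the fractional Branson--Gover operator on $\RR^{n-1}$ is given on Schwartz forms by
$$ L_{s,p}f(x')=\frac1{\Gamma(-s)}\PV\int_{\RR^{n-1}}\frac{R_z\big[f(x'+z)-f(x')\big]}{|z|^{n-1+2s}}\,dz. $$

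\begin{thmalph}[see Section~\ref{sec:DtoN}]\label{thm:C}
Let $0<s<1$ and $a=1-2s$. Assume $s<\frac{n-1}2-p$, which is automatic for $0\leq p\leq\frac{n-3}2$. Then $L_{s,p}$ extends to a bounded operator $\dot H^{s,p}(\RR^{n-1})\to\dot H^{-s,p}(\RR^{n-1})$. For $f\in\dot H^{s,p}(\RR^{n-1})$ let $u_y$ be the pullback of the solution of \eqref{eq:BVP} to the hyperplane $x_n=y$. Then, with $d_{s,p}=(\Gamma(-s)c_{a,p})^{-1}$,
$$ L_{s,p}f=d_{s,p}\lim_{y\searrow0}y^a\,\frac{u_y-f}{y}=\frac{d_{s,p}}{2s}\lim_{y\searrow0}y^a\partial_yu_y. $$
The limits exist in $\dot H^{-s,p}(\RR^{n-1})$, and also pointwise if $f$ is $C^2$ with bounded derivatives up to order two.
\end{thmalph}

This formulation corrects two details of Theorem~C in the arXiv version of \cite{FOZ20}. There the constant $d_{s,p}$ is computed for the difference quotient but stated for the derivative, and the two limits differ by the factor $2s$. Moreover, the Neumann datum must be read as a pullback, like the Dirichlet datum. Remark~\ref{rem:Normal} shows that the pullback can be omitted precisely when $s<\frac12$ or $\delta'f=0$.

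\subsection*{Methods}

In \cite{FOZ20} the operator $\Delta_{a,p}$ is identified, up to a constant, with the Casimir operator of ${\rm O}(1,n)$ in a complementary series representation of ${\rm O}(1,n+1)$. Eigenvalues and solutions come from symmetry breaking operators, and the Poisson kernel from the multiplicity one theorem of Sun--Zhu~\cite{SZ12}. For uniqueness the equation is split into four ordinary differential equations, two of them coupled, which are treated by factoring fourth order operators and applying hypergeometric connection formulas. The full branching law for these representations was later obtained by Weiske~\cite{Wei21}, also by means of intertwining operators.

We replace the representation theory and the hypergeometric analysis by one computation, Proposition~\ref{prop:Energy}. Instead of $\widehat u$ we take as unknown the product $w$ of $\widehat u$ with the matrix weight in \eqref{eq:Norm}. In terms of $w$ the energy density is a sum of squares, and $\Delta_{a,p}u=0$ turns out to mean that \emph{$w$ is independent of $\xi_n$ and has no normal component}. The Dirichlet problem is then solved by inverting a matrix with two eigenvalues.

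The energy identity appears to be new, but several of the surrounding ideas are not. The Fourier reduction to an equation in $\xi_n$ is used in \cite{MO12,MOZ16,FOZ20}. The weight is the symbol of the Knapp--Stein operator, computed by Fischmann--{\O}rsted~\cite{FO17}. Our choice of unknown is suggested by the fact that the Poisson transform is a multiple of the adjoint of the trace \cite{MOZ16,FOZ20}; compare also the Fourier proof of the scalar trace inequality by Einav--Loss~\cite{EL12}. The cut-off argument is the classical one for Laplacians on complete manifolds (see \cite{Str83}), combined with the IMS localization formula (see \cite[Section 3.1]{CFKS87}). Gaussian subordination for the scalar Poisson kernel is standard (see \cite{ST10}). The limit in Theorem~\ref{thm:C} is taken as in \cite{CS07,FOZ20}, and there we only add the justification for Sobolev data.

\subsection*{Structure of the paper}

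Section~\ref{sec:Energy} contains the energy identity. In Section~\ref{sec:BVP} we deduce Theorem~\ref{thm:A} and Theorem~\ref{thm:B}~(2). The Poisson kernel is identified in Section~\ref{sec:Poisson}, and Theorem~\ref{thm:C} is proved in Section~\ref{sec:DtoN}.

\section{The energy identity}\label{sec:Energy}

In this section we put the Fourier transform of $\Delta_{a,p}$ in divergence form. Throughout the paper
$$ m=\frac n2-p, \qquad \sigma=\frac{2-a}2, \qquad s=\frac{1-a}2=\sigma-\frac12, \qquad \kappa=m+\sigma-1=\frac{n-2p-a}2. $$
We always assume $2-n+2p<a\leq2$, that is, $0\leq\sigma<m$. Then $m\geq\frac12$, since $2m$ is a positive integer. Hence $\kappa\geq-\frac12$, and $\kappa>0$ if $a<1$.

\subsection{A change of unknown}

Write $\xi=(\xi',t)$. We denote the operator $\frac\partial{\partial t}$ by $\partial$, and the $t$-derivative of a function by a dot or by $\frac d{dt}$. Let
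$$ N=\eps_ni_n, \qquad A=\eps_\xi i_n, \qquad J=A^*-A=\eps_ni_{\xi'}+i_n\eps_{\xi'}. $$
The matrix $J$ is skew-adjoint and independent of $t$. We call $\omega\in\bigwedge^p\CC^n$ \emph{tangential} if $i_n\omega=0$, and write $\Pi=1-N$ for the projection onto the tangential subspace $\bigwedge^p\CC^{n-1}$.

The Fourier transform turns $x_n$ into $i\partial$ and $\partial_{x_j}$ into $i\xi_j$. It therefore turns $\Delta_{a,p}$ into $\partial^2\circ|\xi|^2-a\,\partial\circ t-2J\partial-2mN$. If $\dagger$ denotes the formal adjoint for Lebesgue measure, this says
\begin{equation}\label{eq:G}
 \widehat{\Delta_{a,p}u}=G^\dagger\widehat u, \qquad\text{where}\quad G=|\xi|^2\partial^2+(at-2J)\partial-2mN.
\end{equation}
We define the new unknown $w$ by
$$ \widehat u=Mw, \qquad M=\rho\,(m-\sigma R_\xi)=\rho\,(m-\sigma+2\sigma E_\xi), \qquad \rho=|\xi|^{-2\sigma}. $$
Note that $(m-\sigma)\rho\leq M\leq(m+\sigma)\rho$. Since $R_\xi^2=1$, the norm \eqref{eq:Norm} becomes
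\begin{equation}\label{eq:NormW}
 \|u\|_{\sigma,p}^2=(m^2-\sigma^2)\int_{\RR^n}\langle Mw,w\rangle\,d\xi.
\end{equation}

\subsection{Completing the square}

For the rest of this section $\xi'\neq0$ is fixed, and all integrals are over $t\in\RR$.

\begin{proposition}\label{prop:Energy}
The operator $MG$ is formally self-adjoint, that is, $MG=G^\dagger M$. For $w\in C_c^\infty(\RR,\bigwedge^p\CC^n)$ we have $-\int\langle MGw,w\rangle\,dt=\int e(w)\,dt$, where
\begin{multline}\label{eq:Energy}
 e(w)=\rho\,\bigg[(m-\sigma)\|\eps_\xi\dot w\|^2+(m+\sigma)\Big\|i_\xi\dot w+\frac{2m}{m+\sigma}i_nw\Big\|^2\\
 +\frac{2m\kappa(m-\sigma)}{m+\sigma}\|i_nw\|^2+\frac{4m\sigma}{|\xi|^2}\|i_ni_\xi w\|^2\bigg].
\end{multline}
\end{proposition}

\begin{proof}
Write $E=E_\xi$ and $B=|\xi|^2\dot E=A+A^*-2tE$. The anticommutation relations, in particular $i_\xi\eps_n=t-\eps_ni_\xi$, give
$$ EA=A, \qquad EA^*=tE, \qquad |\xi|^2EN=tA+\eps_\xi Ni_\xi. $$
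By the first two, $MJ=\rho\,(mJ-\sigma B)$. Differentiating $|\xi|^2M=|\xi|^a(m-\sigma+2\sigma E)$ gives $\frac d{dt}(|\xi|^2M)=atM+2\sigma\rho B$. Hence
$$ M(at-2J)=\frac d{dt}(|\xi|^2M)-2m\rho J. $$
The third relation and $\frac d{dt}(\rho A)=\rho\,(N-2\sigma t|\xi|^{-2}A)$ give
$$ MN=\rho V-\frac d{dt}(\rho A), \qquad\text{where}\quad V=(m-\sigma+1)N+2\sigma|\xi|^{-2}\eps_\xi Ni_\xi=V^*. $$
Inserting the last two formulas into the definition of $G$, we obtain
$$ MG=\partial\circ|\xi|^2M\circ\partial-2m\big(\rho A^*\circ\partial-\partial\circ\rho A+\rho V\big), $$
which is formally self-adjoint. Since $|\xi|^2M=\rho\,\big((m-\sigma)i_\xi\eps_\xi+(m+\sigma)\eps_\xi i_\xi\big)$, integration by parts shows that $-\int\langle MGw,w\rangle\,dt$ equals
$$ \int\rho\,\Big[(m-\sigma)\|\eps_\xi\dot w\|^2+(m+\sigma)\|i_\xi\dot w\|^2+4m\Re\langle i_\xi\dot w,i_nw\rangle+2m\langle Vw,w\rangle\Big]\,dt. $$
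Now complete the square in $i_\xi\dot w$ and use $(m+\sigma)(m-\sigma+1)-2m=\kappa(m-\sigma)$.
\end{proof}

\begin{corollary}\label{cor:Liouville}
Let $w$ be a weak solution of $Gw=\mu w$ on $\RR$ with $\int\langle Mw,w\rangle\,dt<\infty$.
\begin{enumerate}
\item If $\mu=2$, then $w=0$.
\item If $\mu=0$ and $a<1$, then $w$ is constant and tangential.
\end{enumerate}
\end{corollary}

\begin{proof}
The leading coefficient of $G$ does not vanish, so $w$ is smooth. For a real function $\chi\in C_c^\infty(\RR)$ the second order operator $S=MG$ satisfies
$$ S\chi^2-2\chi S\chi+\chi^2S=[[S,\chi],\chi]=2\dot\chi^2|\xi|^2M. $$
Apply this to $w$ and pair with $w$. By Proposition~\ref{prop:Energy},
\begin{equation}\label{eq:IMS}
 \int e(\chi w)\,dt+\mu\int\chi^2\langle Mw,w\rangle\,dt=\int\dot\chi^2|\xi|^2\langle Mw,w\rangle\,dt.
\end{equation}
Take $\chi(t)=\chi_1(t/j)$, where $\chi_1=1$ on $[-1,1]$. Then $\dot\chi^2|\xi|^2$ is bounded uniformly in $j\geq1$ and vanishes on $[-j,j]$. So the right hand side of \eqref{eq:IMS} tends to $0$ as $j\to\infty$.

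(1) As $\kappa\geq-\frac12$, the third coefficient in \eqref{eq:Energy} is at least $-(m-\sigma)$, so $e(\chi w)\geq-\chi^2\langle Mw,w\rangle$. Thus the left hand side of \eqref{eq:IMS} is at least $\int_{-j}^j\langle Mw,w\rangle\,dt$, and $w=0$.

(2) Here $\kappa>0$, so all four terms in \eqref{eq:Energy} are non-negative. The left hand side of \eqref{eq:IMS} is at least $\int_{-j}^je(w)\,dt$, and hence $e(w)=0$. This forces $i_nw=0$, $i_\xi\dot w=0$ and $\eps_\xi\dot w=0$. Finally, $|\xi|^2\dot w=(\eps_\xi i_\xi+i_\xi\eps_\xi)\dot w=0$.
\end{proof}

\section{Solution of the boundary value problem}\label{sec:BVP}

In this section we apply Corollary~\ref{cor:Liouville} on the lines $\xi'={\rm const}$ in $\Omega=\{\xi\in\RR^n:\xi'\neq0\}$.

\subsection{Self-adjointness and eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:A}~(1)]
Let $T$ be $\Delta_{a,p}$ on its maximal domain, which consists of all $u\in\dot H^{\sigma,p}(\RR^n)$ with $\Delta_{a,p}u\in\dot H^{\sigma,p}(\RR^n)$. It is closed, because convergence in $\dot H^{\sigma,p}(\RR^n)$ implies convergence in $\calS'$. Let $T_0$ be its restriction to the dense space of Schwartz forms with $\widehat u\in C_c^\infty(\Omega)$.

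By \eqref{eq:G} and $G^\dagger M=MG$, the operator $T_0$ acts on the unknown $w$ as $G$. Hence, by \eqref{eq:NormW}, $T_0^*u=v$ means that $\int\langle\widehat u,G\psi\rangle\,d\xi=\int\langle\widehat v,\psi\rangle\,d\xi$ for all $\psi\in C_c^\infty(\Omega)$, that is, $G^\dagger\widehat u=\widehat v$ on $\Omega$. It follows that $T_0\subseteq T\subseteq T_0^*$, and that
\begin{equation}\label{eq:Eigen}
 T_0^*u=\mu u \quad\Longleftrightarrow\quad Gw=\mu w\ \text{ in }\calD'(\Omega).
\end{equation}
If \eqref{eq:Eigen} holds, then $w(\xi',\cdot)$ satisfies the hypotheses of Corollary~\ref{cor:Liouville} for almost every $\xi'$. To see this, test against products $\varphi(\xi')\psi(t)$, with $\psi$ in a countable dense set of test functions, and apply Fubini's theorem.

The bound $e(w)\geq-\langle Mw,w\rangle$ gives $2-T_0\geq1$, and Corollary~\ref{cor:Liouville}~(1) gives $\ker(2-T_0^*)=0$. A symmetric operator which is bounded below by a positive constant and has injective adjoint is essentially self-adjoint \cite[Theorem X.26]{RS75}. Therefore
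\begin{equation}\label{eq:Closure}
 \overline{T_0}=T=T_0^*,
\end{equation}
and every operator between $T_0$ and $T$ is essentially self-adjoint.

Now let $0\leq k<s$. On polynomials of degree at most $k$ the operator $(1+z^2)\frac{d^2}{dz^2}+az\frac d{dz}$ is triangular with diagonal entries $j(j+a-1)$, $0\leq j\leq k$. So it has an eigenvector $q$ with eigenvalue $k(k+a-1)$. Since $m>\sigma>\frac12$, we have $p+1\leq n-1$. Choose $0\neq\varphi\in C_c^\infty(\RR^{n-1}\setminus\{0\})$ and put
$$ w(\xi)=q(t/|\xi'|)\,\varphi(\xi')\,i_{\xi'}(e_1\wedge\dots\wedge e_{p+1}). $$
Then $i_nw=i_\xi w=0$, and likewise for $\dot w$. The terms with $J$ and $N$ in \eqref{eq:G} drop out, and $Gw=k(k+a-1)w$. The integral \eqref{eq:NormW} is non-zero, and it is finite because $2k-2\sigma<-1$. By \eqref{eq:Eigen} and \eqref{eq:Closure} we have found an eigenvector of $T$.
\end{proof}

\subsection{Existence, uniqueness and isometry}\label{sec:Dirichlet}

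From now on $a<1$, so $s>0$. With $b=\sqrt\pi\,\Gamma(s)/\Gamma(\sigma)$, the Beta integral gives
\begin{equation}\label{eq:Beta}
 \int_\RR|\xi|^{-2\sigma}\,dt=b\,|\xi'|^{-2s}, \qquad \sigma\int_\RR|\xi|^{-2\sigma-2}\,dt=s\,b\,|\xi'|^{-2s-2}.
\end{equation}
By Fourier inversion, the pullback $f=u|_{\RR^{n-1}}$ of a Schwartz form satisfies
\begin{equation}\label{eq:Trace}
 \widehat f(\xi')=\frac1{\sqrt{2\pi}}\int_\RR\Pi\,\widehat u(\xi',t)\,dt.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:Beta}, this formula defines a bounded map $\dot H^{\sigma,p}(\RR^n)\to\dot H^{s,p}(\RR^{n-1})$. It therefore gives the trace of every $u\in\dot H^{\sigma,p}(\RR^n)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}~(2) and Theorem~\ref{thm:B}~(2)]
The operator $G$ annihilates tangential functions of $\xi'$ alone. By \eqref{eq:Eigen}, \eqref{eq:Closure} and Corollary~\ref{cor:Liouville}~(2), a form $u\in\dot H^{\sigma,p}(\RR^n)$ therefore solves $\Delta_{a,p}u=0$ if and only if
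$$ \widehat u(\xi)=M(\xi)g(\xi') \qquad\text{with $g$ tangential.} $$
For tangential $g$ we have $\Pi E_\xi g=|\xi'|^2|\xi|^{-2}E_{\xi'}g$, so \eqref{eq:Beta} yields
$$ \int_\RR\Pi Mg\,dt=b\,M_0g, \qquad\text{where}\quad M_0=|\xi'|^{-2s}(m-\sigma+2sE_{\xi'}). $$
Thus the boundary condition reads $\sqrt{2\pi}\,\widehat f=b\,M_0g$. Since $m-\sigma+2s=\kappa$, the matrix $M_0$ is invertible, with
\begin{equation}\label{eq:M0}
 \kappa(m-\sigma)M_0^{-1}=|\xi'|^{2s}(\kappa-2sE_{\xi'})=|\xi'|^{2s}\Big(\frac{n-1}2-p+sR_{\xi'}\Big).
\end{equation}
So there is exactly one candidate, $g=\sqrt{2\pi}\,b^{-1}M_0^{-1}\widehat f$. The right hand side of \eqref{eq:M0} is the weight that defines $\|f\|_{s,p}$. Hence \eqref{eq:NormW} gives for this candidate
$$ \|u\|_{\sigma,p}^2=(m^2-\sigma^2)\,b\int_{\RR^{n-1}}\langle M_0g,g\rangle\,d\xi'=\frac{2\pi(m+\sigma)}{b\,\kappa}\,\|f\|_{s,p}^2. $$
This is finite, so the candidate is a solution. The constant is the one in Theorem~\ref{thm:B}~(2), as $2(m+\sigma)=n-2p-a+2$.
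\end{proof}

On tangential forms $E_\xi E_{\xi'}=E_\xi$. Multiplying out $MM_0^{-1}$ with the help of \eqref{eq:M0}, we find that the solution is
\begin{equation}\label{eq:Solution}
 \widehat u=h\Big(1+\frac{2\sigma E_\xi-2sE_{\xi'}}\kappa\Big)\widehat f, \qquad\text{where}\quad h(\xi)=\frac{\sqrt{2\pi}}b\,|\xi'|^{2s}|\xi|^{-2\sigma}.
\end{equation}

\section{The Poisson kernel}\label{sec:Poisson}

In this section we identify \eqref{eq:Solution} with $\widehat{P_{a,p}f}$. The point is that $K$ differs by a tangential divergence from the scalar Caffarelli--Silvestre kernel
$$ K_0(x)=\frac{\Gamma(\frac{n-a}2)}{\pi^{\frac{n-1}2}\Gamma(s)}\,\frac{|x_n|^{2s}}{|x|^{n-a}}. $$

\begin{lemma}\label{lem:Kernel}
We have $(2\pi)^{\frac{n-1}2}\widehat{K_0}=h$ on $\Omega$. For tangential $\omega$ and $x_n\neq0$,
\begin{equation}\label{eq:Divergence}
 K\omega=K_0\,\omega+\frac1\kappa\sum_{j<n}\partial_{x_j}\big(K_0\,\eps_xi_j\omega\big),
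\end{equation}
and $\int K\omega\,dx'=\int K_0\,\omega\,dx'=\omega$.
\end{lemma}

\begin{proof}
From $\Gamma(\frac{n-a}2)|x|^{a-n}=\int_0^\infty e^{-\tau|x|^2}\tau^{\frac{n-a}2-1}\,d\tau$ we get
$$ \int_{\RR^{n-1}}e^{-ix'\cdot\xi'}K_0(x)\,dx'=\frac{|x_n|^{2s}}{\Gamma(s)}\int_0^\infty e^{-\tau x_n^2-\frac{|\xi'|^2}{4\tau}}\tau^{s-1}\,d\tau. $$
For $\xi'=0$ this equals $1$. For $\xi'\neq0$ the substitution $\tau x_n^2=\eta|\xi'|^2$ turns it into
$$ \frac{|\xi'|^{2s}}{\Gamma(s)}\int_0^\infty e^{-\eta|\xi'|^2-\frac{x_n^2}{4\eta}}\eta^{s-1}\,d\eta. $$
Since $\int_\RR e^{-itx_n}e^{-x_n^2/4\eta}\,dx_n=2\sqrt{\pi\eta}\,e^{-\eta t^2}$, integration against $e^{-itx_n}\,dx_n$ gives $\sqrt{2\pi}\,h(\xi)$. This proves the first claim.

We have $\sum_{j<n}\eps_ji_j\omega=p\,\omega$, $i_{x'}\omega=i_x\omega$ and $n-a=2(\kappa+p)$. So the sum in \eqref{eq:Divergence} equals $K_0\big(p-2(\kappa+p)E_x\big)\omega$, and the right hand side of \eqref{eq:Divergence} is $\frac{\kappa+p}\kappa K_0R_x\omega=K\omega$. The divergence term has integral zero over $\RR^{n-1}$, because $K_0\,\eps_x=O(|x'|^{2-n-2s})$ as $|x'|\to\infty$.
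\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}~(1)]
The $L^1$-norms of $K(\cdot,x_n)$ and $K_0(\cdot,x_n)$ do not depend on $x_n$. Hence both kernels are locally integrable and tempered, and by Fubini's theorem \eqref{eq:Divergence} holds in $\calS'(\RR^n)$. Its Fourier transform on $\Omega$ is
$$ (2\pi)^{\frac{n-1}2}\widehat K\omega=h\,\omega-\frac1\kappa\,\eps_{\nabla h}\,i_{\xi'}\omega=h\Big(1+\frac{2\sigma E_\xi-2sE_{\xi'}}\kappa\Big)\omega, $$
since $\nabla h=h\,(2s|\xi'|^{-2}\xi'-2\sigma|\xi|^{-2}\xi)$. Comparison with \eqref{eq:Solution} shows that $P_{a,p}f=u$ whenever $\widehat f\in C_c^\infty(\RR^{n-1}\setminus\{0\})$. These $f$ are dense in $\dot H^{s,p}(\RR^{n-1})$.

As $0<s<\frac{n-1}2$, the Sobolev inequality gives a continuous embedding $\dot H^{s,p}(\RR^{n-1})\subseteq L^r$ with $\frac1r=\frac12-\frac s{n-1}$ \cite[Chapter V, Theorem 1]{Ste70}. Since $K(\cdot,x_n)\in L^1\cap L^\infty$, the integral $P_{a,p}f(x)$ converges absolutely, and $\|P_{a,p}f(\cdot,x_n)\|_{L^r}\leq C\|f\|_{L^r}$ uniformly in $x_n$. So both $f\mapsto P_{a,p}f$ and $f\mapsto u$ are continuous from $\dot H^{s,p}(\RR^{n-1})$ to $\calS'(\RR^n)$, and they agree everywhere.
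\end{proof}

\section{Dirichlet-to-Neumann map}\label{sec:DtoN}

It remains to let $y\searrow0$ in $u_y=\Pi P_{a,p}f(\cdot,y)$. In this section $0<s<1$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $x=(z,y)$ with $y>0$, the kernel $\Pi K(x)$ acts on tangential forms as $c_{a,p}\,y^{2s}H_1(x)$, where
$$ H_1(x)=|x|^{a-n}\big(1-2|x|^{-2}\eps_zi_z\big). $$
Put $H_2=H_1+\frac y{2s}\partial_yH_1$. Both kernels are even in $z$, smooth on $\RR^n\setminus\{0\}$ and homogeneous of degree $a-n=-(n-1)-2s$. In particular
\begin{equation}\label{eq:Bound}
 \|H_j(z,y)\|\leq C|z|^{a-n}, \qquad H_j(z,0)=|z|^{a-n}R_z \qquad (j=1,2).
\end{equation}
For $y\geq0$ define
$$ \Lambda_{j,y}f(x')=\frac12\int_{\RR^{n-1}}H_j(z,y)\big[f(x'+z)+f(x'-z)-2f(x')\big]\,dz, $$
so that $\Lambda_{j,0}=\Gamma(-s)L_{s,p}$. By Lemma~\ref{lem:Kernel} the Poisson transform reproduces constant forms, and hence $u_y-f=c_{a,p}\,y^{2s}\Lambda_{1,y}f$. This identity and its derivative at $y>0$ read
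$$ y^{a-1}(u_y-f)=c_{a,p}\,\Lambda_{1,y}f, \qquad y^a\partial_yu_y=2s\,c_{a,p}\,\Lambda_{2,y}f. $$
So we have to show that $\Lambda_{j,y}f\to\Lambda_{j,0}f$.

If $f$ is $C^2$ with bounded derivatives up to order two, the second difference is $O(\min(1,|z|^2))$. Pointwise convergence then follows from \eqref{eq:Bound} by dominated convergence. In general, $\Lambda_{j,y}$ is the Fourier multiplier with symbol
$$ \int_{\RR^{n-1}}H_j(z,y)\big(\cos(z\cdot\xi')-1\big)\,dz. $$
By \eqref{eq:Bound} this symbol is continuous in $y\geq0$, and its norm is at most
$$ C\int_{\RR^{n-1}}|z|^{a-n}\big(1-\cos(z\cdot\xi')\big)\,dz=C'|\xi'|^{2s}. $$
Thus the operators $\Lambda_{j,y}$, $y\geq0$, are bounded from $\dot H^{s,p}(\RR^{n-1})$ to $\dot H^{-s,p}(\RR^{n-1})$. Dominated convergence in $\xi'$ gives $\Lambda_{j,y}f\to\Lambda_{j,0}f$ in the latter space.
\end{proof}

\begin{remark}\label{rem:Normal}
Applying $i_n$ to \eqref{eq:Divergence} gives the normal component of the solution:
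$$ i_nu(\cdot,y)=-\kappa^{-1}\delta'\big(yK_0(\cdot,y)*f\big). $$
It vanishes if $\delta'f=0$. The kernels $\partial_y(yK_0(\cdot,y))$ are the dilates of an integrable function with integral $1$, so $\partial_yi_nu\to-\kappa^{-1}\delta'f$ in $\calS'(\RR^{n-1})$ as $y\searrow0$. Hence $y^a\partial_yi_nu\to0$ if and only if $a>0$ or $\delta'f=0$. In exactly these cases the limits in Theorem~\ref{thm:C} hold, in $\calS'$, with the full form $u(\cdot,y)$ in place of $u_y$.
\end{remark}

\end{document}
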